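\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Kos}{\operatorname{Kos}}

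\title[Total de Rham complexes and the Sen operator]{Total de Rham complexes and the Sen operator on schemes over $\Z/p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth scheme over $W_2(k)$, Dupuy, Katz, Rabinoff and Zureick-Brown showed that an arithmetic Gauss--Manin homomorphism on one-forms is cup product with the arithmetic Kodaira--Spencer class $\kappa$. We extend their theorem to the whole de Rham complex. Total $p$-differentials generate a complex whose Katz--Oda connecting morphism is the Frobenius pullback of the Sen operator $\Theta$, and $\Theta^p-\Theta$ is itself a contraction with $\kappa$, in all degrees and for all $p$. For a hypersurface, this contraction is multiplication by the $p$-derivative of the equation in the Jacobian ring. We deduce the optimal bound on the minimal polynomial of $\Theta$ in each dimension and cohomological degree. In particular, Jordan blocks of every size occur.
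\end{abstract}

\maketitle

\section{Introduction}

Katz and Oda \cite{KO} obtained the Gauss--Manin connection of a smooth family as a connecting homomorphism, by filtering the de Rham complex of the total space. On Hodge cohomology it induces cup product with the Kodaira--Spencer class. Buium's $p$-derivations \cite{Buium} suggest that a scheme over a $p$-adic base is also a family, with a lift of Frobenius in the role of a trivialization. Dupuy, Katz, Rabinoff and Zureick-Brown \cite{DKRZB} supplied the differentials on the total space of this family. For $X$ smooth over $W_2(k)$, with $k$ a perfect field, their sheaf of \defi{total $p$-differentials} is an extension
\[0\to\cO_{X_0}\to\Omega^{1,\tot}_X\to F_{X_0}^*\Omega^1_{X_0}\to0\]
on the reduction $X_0$. They proved that its class $\kappa$ is, up to sign, the Deligne--Illusie obstruction to lifting Frobenius \cite{DI}. They also proved that their arithmetic Gauss--Manin homomorphism $H^0(F_{X_0}^*\Omega^1_{X_0})\to H^1(\cO_{X_0})$ is cup product with $\kappa$. Saito \cite{Saito} has since generalized the sheaf, and Shimada \cite{Shimada} has extended the description of $\kappa$ as an obstruction to all flat $\Z_{(p)}$-schemes.

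This homomorphism sees only one-forms, and it does not act on de Rham cohomology. There is, however, an operator on de Rham cohomology attached to $X$. Let $F\colon X_0\to X_0'$ be the relative Frobenius and $\dR=F_*\Omega^\bullet_{X_0}$. Drinfeld \cite{Drinfeld} and Bhatt--Lurie \cite{BL1,BL2} constructed the \defi{Sen operator} $\Theta$ on $\dR$; see also \cite{LM}. It acts on the $i$th cohomology sheaf by $-i$, so $\Theta^p-\Theta$ is nilpotent. Petrov \cite[Theorem~1.3]{Petrov} computed $\Theta$ on the truncation $\tau^{\le p}\dR$ in terms of $\kappa$, and gave the first examples in which $\Theta$ is not semisimple. They have dimension $p$ and $p+1$, so their Jordan blocks have size at most two, and their products have no block of size greater than $p$. Ogus \cite[\S3]{Ogus} described $\Theta$ on the prismatic envelope of an embedding, and related its nilpotent part there to a $p$-curvature.

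We show that the Sen operator is the arithmetic Gauss--Manin connection, and we compute it from $\kappa$ in all degrees. The exterior algebra on $\Omega^{1,\tot}_X$ has a natural differential, and the construction of Katz and Oda applied to it gives an endomorphism $\nabla$ of $\bigoplus_iF_{X_0}^*\Omega^i_{X_0}[-i]$. This complex is canonically isomorphic to $F^*\dR$, and Theorem~\ref{t:pullback} says that
\[F^*\Theta=\nabla=(\kappa\,\cup)-\deg .\]
The Gauss--Manin theorem of \cite{DKRZB} concerns the entry of this matrix that goes from one-forms to functions. Before pullback, Theorem~\ref{t:power} gives
\[\Theta^p-\Theta=(1\otimes\kappa')\circ\iota ,\]
where a prime denotes base change to $X_0'$, and $\iota\colon\dR\to\dR\otimes F_{X_0'}^*\Omega^1_{X_0'}[-1]$ depends only on $X_0$. On all graded pieces of the conjugate filtration this is cup product with one class $\chi'\in H^p(\Lambda^pT_{X_0'})$; the piece of degree $p$ is the case treated by Petrov. Whenever $\dR$ decomposes, the decomposition can be chosen so that
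\[\Theta=-\deg-\sum_{m\ge0}(\chi'\,\cup)^{p^m}\]
(Theorem~\ref{t:split}). The same method extends Petrov's formula for the extension between the cohomology sheaves of degrees $p$ and $0$ to degrees $i$ and $i-p$ for every $i$ (Corollary~\ref{c:ext}). We do not treat longer extensions, or higher powers of $p$.

These formulas can be evaluated. For a smooth hypersurface $f=0$, the operator $\Theta^p-\Theta$ acts on the Jacobian ring as multiplication by the $p$-derivative of $f$ (Theorem~\ref{t:hyp}). In dimension $d$, the minimal polynomial of $\Theta$ on $H^n_{\dR}(X_0)$ always divides
\[\prod_{i=\max(0,n-d)}^{\min(n,d)}(T+i).\]
We prove that for every $p$, $d$ and $n$, equality holds for some smooth projective scheme over $\Z_p$ (Theorem~\ref{t:optimal}). For instance, if $p\nmid d+2$, then $\Theta$ has a Jordan block of size $\lfloor d/p\rfloor+1$ on the middle cohomology of
\[x_0^{d+2}+\dots+x_{d+1}^{d+2}+p\,x_0\cdots x_{d+1}=0 .\]

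The proofs take place on divided power envelopes. We work with any total $p$-derivation of any base ring, since this needs no extra argument. The formulas then also apply to the $p$-curvature of the usual Gauss--Manin connection, whose graded pieces were computed by Katz \cite[Theorem~3.2]{Katz}. Two ingredients are not new. For $W_2(k)$, the local operator of \S\ref{s:local} and its $p$th power are the counterparts of Ogus's computations in \cite[\S3]{Ogus}, and he has announced a construction of $\Theta$ on divided power envelopes \cite{OgusTalk}. The decomposition of $F^*\dR$, and the idea of deducing a decomposition of $\dR$ from a splitting, appear in \cite[\S3]{PetrovF}.

\section{Total de Rham complexes}

\subsection{Total $p$-derivations}

Let $p$ be any prime. Let $R$ be a ring and let $k$ be its quotient by a nilpotent ideal containing $p$. A subscript $0$ denotes base change to $k$, and a prime denotes base change along the Frobenius of $k$. Throughout, $X$ is smooth over $R$ of relative dimension $d$. The schemes $X$, $X_0$ and $X_0'$ have the same topological space. We write $F\colon X_0\to X_0'$ for the relative Frobenius and $F_{X_0}$ for the absolute one, so that $F^*M'=F_{X_0}^*M$. K\"ahler differentials are taken over $k$.

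Put $C_p(x,y)=(x^p+y^p-(x+y)^p)/p$. A \defi{total $p$-derivation} from an $R$-algebra $A$ to an $A_0$-module is a map $\delta$ satisfying
\begin{equation}\label{e:rules}
\delta(a+b)=\delta a+\delta b+C_p(a,b)\,\delta p,\qquad \delta(ab)=a^p\delta b+b^p\delta a .
\end{equation}
We fix a total $p$-derivation $\theta\colon R\to k$ and set $c=\theta(p)$.

\begin{example}\label{ex:witt}
Take $R=W_2(k)$ and $\theta(r_0,r_1)=r_1$, so that $c=1$. If $k$ is a perfect field and $\phi$ is the Witt vector Frobenius, then $\theta(r)=(\phi(r)-r^p)/p$. This is the setting of \cite{DKRZB}, and it is the main case.
\end{example}

\begin{example}\label{ex:katz}
Take $R=k$ and $\theta(r)=\xi(r)^p$ for a derivation $\xi$ of $k$. Here $c=0$.
\end{example}

\subsection{Total $p$-differentials}

Let $\Omega^{1,\tot}_A$ be the $A_0$-module generated by symbols $\tau$ and $d^{\tot}a$ for $a\in A$, subject to \eqref{e:rules} for $d^{\tot}$ and to $d^{\tot}r=\theta(r)\tau$ for $r\in R$. Thus $d^{\tot}p=c\tau$. In the main case this is the module of \cite[\S2.3]{DKRZB}, and the proof of the next lemma is theirs.

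\begin{lemma}
These modules glue to a sheaf on $X_0$, and there is an exact sequence
\begin{equation}\label{e:fund}
0\to\cO_{X_0}\xrightarrow{\ \tau\ }\Omega^{1,\tot}_X\to F_{X_0}^*\Omega^1_{X_0}\to0 .
\end{equation}
Its splittings correspond to extensions of $\theta$ to total $p$-derivations $\cO_X\to\cO_{X_0}$.
\end{lemma}

\begin{proof}
Let $A$ be smooth. Modulo $\tau$, the relations present $F_{X_0}^*\Omega^1_{A_0}$. Left inverses of $\tau$ are the extensions of $\theta$ to $A$, by definition. Let $U_c(A_0)$ be the pushout of the square-zero extension $W_2(A_0)\to A_0$ along multiplication by $c$ on its kernel. It is an $R$-algebra through $r\mapsto(r,\theta(r))$. An extension of $\theta$ is an $R$-algebra map $A\to U_c(A_0)$ lifting $A\to A_0$, and one exists by smoothness. This proves exactness, which in turn shows that the module localizes.
\end{proof}

\subsection{The connecting morphism}

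\begin{definition}
The \defi{total de Rham complex} $\Omega^{\bullet,\tot}_X$ is the exterior algebra on $\Omega^{1,\tot}_X$, with the differential that sends an $i$-form $\omega$ to $-i\,d^{\tot}p\wedge\omega$.
\end{definition}

Put $\cH=\bigoplus_i\Omega^i_{X_0}[-i]$, with zero differential, and let $\deg$ be the endomorphism that is $i$ on the $i$th summand. Exterior powers of \eqref{e:fund} give an exact sequence of complexes
\begin{equation}\label{e:KO}
0\to F_{X_0}^*\cH[-1]\xrightarrow{\ \tau\wedge\ }\Omega^{\bullet,\tot}_X\to F_{X_0}^*\cH\to0 .
\end{equation}
Following Katz and Oda, we let $\nabla$ be its connecting morphism, an endomorphism of $F_{X_0}^*\cH$ in the derived category. Signs are fixed as follows: if an extension has the form $K\oplus\tau\wedge K$, with differential $a\mapsto d_Ka+\tau\wedge u(a)$ on $K$, then its connecting morphism is $u$.

The sequence \eqref{e:KO} is also an exact sequence of complexes when the middle term is given the zero differential. We write $\kappa\,\cup$ for the connecting morphism of that sequence, and
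\[\kappa\colon F_{X_0}^*\Omega^1_{X_0}[-1]\to\cO_{X_0}\]
for its component on one-forms. So $\kappa$ is the extension class of \eqref{e:fund}. To justify the notation, extend local sections $\sigma_a$ of \eqref{e:fund} multiplicatively to all forms. Then $\sigma_a-\sigma_b$ is contraction with a cocycle representing $\kappa$, followed by $\tau\wedge$.

\section{Divided power envelopes}

\subsection{Frames}

A \defi{frame} is a closed immersion of $X$ into a smooth separated $R$-scheme $Y$, together with an extension $\theta\colon\cO_Y\to\cO_{Y_0}$ of $\theta$. Morphisms of frames must commute with $\theta$. Affine space has the extension with $\theta(x_i)=0$, and projective space has the one with $\theta(x_i/x_j)=0$. Since extensions are algebra maps to $U_c$, a product of frames is a frame.

Given a frame, let $J$ be the ideal of $X$ in $Y$ and $I$ the ideal of $X_0$ in $Y_0$. Put $M=I/I^2$ and $E=\Omega^1_{Y_0}|_{X_0}$, so that $E/M=\Omega^1_{X_0}$. By \eqref{e:rules}, the map $f\mapsto\theta(f)\bmod I$ on $J$ is additive and $p$-linear. It therefore defines a linear form
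\[\lambda\colon F_{X_0}^*M\to\cO_{X_0}.\]
The frame splits \eqref{e:fund} for $Y$. Comparing the sequences \eqref{e:fund} for $X$ and $Y$, we get an exact sequence
\begin{equation}\label{e:conormal}
0\to F_{X_0}^*M\xrightarrow{\ f\mapsto\lambda(f)\tau+df\ }\cO_{X_0}\tau\oplus F_{X_0}^*E\to\Omega^{1,\tot}_X\to0 .
\end{equation}

Let $\Gamma(M)=\bigoplus_a\Gamma^aM$ be the divided power algebra, and let $\wt$ act by $a$ on $\Gamma^aM$. For a linear form $u$ on $\Gamma^aM$, we write $u\,\cup$ for the comultiplication of $\Gamma(M)$ followed by $u\otimes1$. There is a natural map $\Gamma^pM\to F_{X_0}^*M$ with $\gamma_p(m)\mapsto1\otimes m$. Let $\lambda_p$ be its composite with $\lambda$.

\subsection{Local computations}\label{s:local}

Let $D$ be the divided power envelope of $I$ in $\cO_{Y_0}$. Since $g^p=0$ in $D$ for $g\in I$, it is an algebra over
\[Q=\cO_{Y_0}/(g^p:g\in I)=\cO_{Y_0}\otimes_{\cO_{Y_0'}}\cO_{X_0'},\]
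and hence over $\cO_{X_0'}$. A function $a'$ on $X_0'$ acts on $D$ as the $p$th power of any lift of $a$. For $g\in I$ put $\exp(sg)=\sum_n\gamma_n(g)s^n\in D[[s]]$.

Locally, $J$ is generated by functions $f_1,\dots,f_r$ that are part of an \'etale coordinate system on $Y$. Then $D=\cO_{Y_0}\otimes_{k[T]}k\langle T_1,\dots,T_r\rangle$, with $T_j\mapsto f_j$. This is free over $Q$ on the elements $\gamma_{p\nu}(f)=\prod_j\gamma_{p\nu_j}(f_j)$. The operators $\partial_j=(\partial/\partial T_j)^p$ on $k\langle T\rangle$ are $k[T]$-linear, so they extend to commuting $\cO_{Y_0}$-linear derivations of $D$. Writing $1_j$ for the $j$th unit vector, we have
\begin{equation}\label{e:partial}
\partial_j\gamma_{p\nu}(f)=\gamma_{p(\nu-1_j)}(f),\qquad
\partial_j\exp(sg)=a_j^ps^p\exp(sg)\quad\text{for }g=\textstyle\sum a_lf_l .
\end{equation}

\begin{lemma}\label{l:exist}
There are a unique $\cO_{Y_0}$-algebra map $\rho\colon D\to D\otimes_{\cO_{X_0'}}\Gamma(M')$ and a unique $\cO_{Y_0}$-linear derivation $\Psi$ of $D$ such that, for all $f\in J$,
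\[\rho\exp(sf)=\exp(sf)\otimes\exp(s^pf'),\qquad
\Psi\exp(sf)=s^p\bigl(\theta(f)-c\gamma_p(f)\bigr)\exp(sf).\]
Both are functorial in the frame.
\end{lemma}

\begin{proof}
Uniqueness and functoriality hold because the $\gamma_n(f)$ generate $D$. So existence may be checked locally. Put $t(f)=\theta(f)-c\gamma_p(f)$. Wilson's theorem gives $\gamma_p(f+g)=\gamma_p(f)+\gamma_p(g)+C_p(f,g)$, so $t$ is additive on $J$. Since $f^p=0$ in $D$, we also have $t(af)=a^pt(f)$. By \eqref{e:partial}, the maps
\begin{equation}\label{e:local}
\rho(h)=\sum_\nu\partial^\nu h\otimes\gamma_\nu(f'),\qquad \Psi=\sum_jt(f_j)\,\partial_j
\end{equation}
satisfy the required formulas. The first is multiplicative by the Leibniz rule.
\end{proof}

Let $\rho_j$ be the component of $\rho$ in $D\otimes\Gamma^jM'$. The \defi{conjugate filtration} $\Fil_iD$ is the common kernel of the $\rho_j$ with $j>i$. It has basis $\gamma_{p\nu}(f)$ with $|\nu|\le i$, and $\rho_i$ induces an isomorphism
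\begin{equation}\label{e:gr}
\gr_iD\cong Q\otimes\Gamma^iM'.
\end{equation}
We derive two more maps from $\rho$. Composing it with the augmentation $D\to\cO_{X_0}$ gives
\[\pi\colon F^*D\to\Gamma(F_{X_0}^*M),\qquad \gamma_{p\nu}(f)\mapsto\gamma_\nu(1\otimes f).\]
Composing $\rho_p$ with $\Gamma^pM'\to F_{X_0'}^*M'$ gives
\[\iota\colon D\to D\otimes F_{X_0'}^*M',\qquad h\mapsto\sum_j\partial_j^ph\otimes(1\otimes f_j').\]
None of $\rho$, $\pi$, $\iota$ involves $\theta$ or the lift $X$ of $X_0$.

\begin{lemma}\label{l:identities}
Put $N=\Psi^p-c^{p-1}\Psi$.
\begin{enumerate}
\item The operator $\Psi$ preserves $\Fil_iD$ and acts on $\gr_iD$ by $-ci$. Moreover, $\pi\Psi=(\lambda\cup{}-c\wt)\pi$.
\item We have $\rho_j\Psi=((\Psi-cj)\otimes1)\rho_j$.
\item We have $N=(1\otimes\lambda')\iota$ and $\rho N=(1\otimes(\lambda_p'\,\cup))\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\gamma_p\gamma_{p(n-1)}=\binom{pn}{p}\gamma_{pn}=n\gamma_{pn}$, formula \eqref{e:local} gives
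\[\Psi\gamma_{p\nu}(f)=-c|\nu|\,\gamma_{p\nu}(f)+\sum_j\theta(f_j)\,\gamma_{p(\nu-1_j)}(f).\]
This proves (1). Write $t_j=t(f_j)$. Then $\partial_j(t_l)=-c\delta_{jl}$, so $\partial_j\Psi=(\Psi-c)\partial_j$, and (2) follows.

The same relation shows that the operators $t_j\partial_j$ commute with one another, and by induction on $n$ that $t_j^n\partial_j^n=\prod_{a=0}^{n-1}(t_j\partial_j+ac)$. For $n=p$ the product is $(t_j\partial_j)^p-c^{p-1}t_j\partial_j$. Also $t_j^p=\theta(f_j)^p$, because $\gamma_p(f_j)^p=0$. Summing over $j$, we find
\[N=\sum_j\theta(f_j)^p\,\partial_j^p .\]
The factor $\theta(f_j)^p$ is the action of $\lambda(f_j)'\in\cO_{X_0'}$, which gives the first formula of (3). The second follows from $\rho(\partial_j^ph)=\sum_\nu\partial^\nu h\otimes\gamma_{\nu-p1_j}(f')$.
\end{proof}

\subsection{Globalization}

Applying these constructions to the frames $Y^{n+1}$ gives cosimplicial sheaves $D^\bullet$, $Q^\bullet$, $M^\bullet$ and $E^\bullet$, which we also regard as complexes. All the maps above are cosimplicial. The complex $D^\bullet$ is the \v{C}ech--Alexander complex. It is naturally quasi-isomorphic to $\dR=F_*\Omega^\bullet_{X_0}$, through the $\cO_{X_0'}$-linear double complex formed by the de Rham complexes of the $D^n$ \cite[\S2]{BdJ}.

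For a map of vector bundles $u\colon M\to E$, let $\Kos(M\to E)$ be the complex $\Gamma(M)\otimes\Lambda(E)$, with $\Lambda^b$ in degree $b$ and differential
\[\gamma_a(m)\otimes\omega\mapsto\gamma_{a-1}(m)\otimes u(m)\wedge\omega .\]
The differential preserves the weight $\wt$, defined to be $a+b$ on $\Gamma^a\otimes\Lambda^b$. Put $K^n=\Kos(M^n\to E^n)$, and let $K$ be the total complex of $K^\bullet$. Projection to $b=0$, and projection to $n=0$ followed by $M\to0$ and $E\to\Omega^1_{X_0}$, give maps
\begin{equation}\label{e:zigzag}
\Gamma(M^\bullet)\longleftarrow K\longrightarrow K^0\longrightarrow\cH .
\end{equation}

\begin{lemma}\label{l:zigzag}
Locally, the maps \eqref{e:zigzag} and the unit $\cO_{X_0'}\to Q^\bullet$ are homotopy equivalences. The maps \eqref{e:zigzag} respect the weights and the comultiplications. Consequently $\gr_iD^\bullet\simeq\Omega^i_{X_0'}[-i]$, and $\Fil_iD^\bullet\simeq\tau^{\le i}\dR$.
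\end{lemma}

\begin{proof}
In a suitable basis, $K^n$ is the tensor product of $\cH$ with complexes $\gamma_a(m)\mapsto\gamma_{a-1}(m)\otimes m$, each homotopy equivalent to $\cO_{X_0}$. So $K^n\to\cH$ is locally a homotopy equivalence. In each weight the double complex $K^\bullet$ has finitely many rows, so the same holds for $K\to\cH$.

The cosimplicial module $E^\bullet$, with $E^n=(E^0)^{\oplus(n+1)}$, is homotopy equivalent to zero \cite[\S2]{BdJ}. Hence so is $\Gamma^aM^\bullet\otimes\Lambda^bE^\bullet$ for $b>0$. This treats the left-hand map. The comultiplications are all induced by the diagonal of $M\to E$, so they are compatible.

Finally, $Q^\bullet$ is the Amitsur complex of the finite, faithfully flat, locally free $\cO_{X_0'}$-algebra $Q^0$, whose unit is locally split. The last sentence follows from \eqref{e:gr} and the Eilenberg--Zilber theorem.
\end{proof}

The resulting identification of the cohomology sheaves of $\dR$ is the Cartier isomorphism, up to a sign depending on $i$. Indeed, both are multiplicative, and $x^{p-1}dx$ corresponds up to sign to the cocycle $(x_1^p-x_0^p)/p$, whose leading term is $-\gamma_p(x_1-x_0)$. The lemma also shows that tensor products and pullbacks of our complexes compute the derived ones.

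By the lemma, morphisms of frames induce quasi-isomorphisms. If $X$ has no global frame, we use on each affine open $\Spec A$ the polynomial ring $R[x_a:a\in A]$ with $\theta(x_a)=0$, and then sheafify. This ring is functorial in $A$ and is a filtered union of frames, so all the statements above persist. Taking its product with a global frame shows that the two constructions agree when both apply. Thus we have well-defined morphisms
\[\Psi\colon\dR\to\dR,\qquad \rho\colon\dR\to\dR\otimes\cH',\qquad \iota\colon\dR\to\dR\otimes F_{X_0'}^*\Omega^1_{X_0'}[-1]\]
in the derived category of $X_0'$, and a morphism
\[\alpha\colon\Omega^p_{X_0}[-p]\simeq\Gamma^pM^\bullet\to F_{X_0}^*M^\bullet\simeq F_{X_0}^*\Omega^1_{X_0}[-1]\]
(compare the class $\alpha$ of \cite{Petrov}). Comparison with $k[x_a:a\in A_0]$ shows that $\rho$, $\pi$, $\iota$ and $\alpha$ depend only on $X_0/k$. We call $\Psi$ the \defi{arithmetic Gauss--Manin operator}. It is functorial in $X$ and is a derivation for the cup product.

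\subsection{The Sen operator}

Let $k$ be a perfect field and $R=W_2(k)$, as in Example~\ref{ex:witt}. We recall the definition of $\Theta$; see \cite[Remark~5.16]{BL2} and \cite[\S\S2.5--2.7]{Bhatt}. For a $k$-algebra $B$, let $\G(B)$ be the animated ring given by the quasi-ideal $p\colon W(B)\to W(B)$, made into a $W(k)$-algebra through $\phi$. The de Rham stack of $X_0$ is $B\mapsto X_0(\G(B))=X(\G(B))$, and its structure sheaf pushes forward to $\dR$.

The group $\G_m^\sharp=\ker(\phi\colon W^\times\to W^\times)$ acts on $\G$ by multiplication on the source of the quasi-ideal. Its elements satisfy $up=p$, so the action respects the $W_2(k)$-algebra structure, and $\G_m^\sharp$ acts on $X(\G(B))$. The Sen operator is the derivative of this action along $1\pm[\epsilon]$, where $\epsilon^2=0$. The sign is the one for which $\Theta$ is $-i$ on the $i$th cohomology sheaf. We also use the isomorphism of group schemes $\ker(\phi\colon W\to W)\cong\Spec\Z_{(p)}\langle b_0\rangle$, where $b_0$ is the first Witt component \cite[Variant~3.4.12]{BL1}.

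\begin{proposition}\label{p:sen}
In this situation $\Psi=\Theta$.
\end{proposition}

\begin{proof}
The comparison will be functorial in the frame, so we may take $Y$ to be an affine space with $\theta(x_i)=0$. The map $x\mapsto\phi([x])$ is a $\G_m^\sharp$-invariant flat cover of the de Rham stack of $Y_0$ by $Y_0$. Let $Z$ be its pullback to the de Rham stack of $X_0$. The \v{C}ech nerve of $Z$ consists of the corresponding schemes for the frames $Y^{n+1}$. The standard identification of this nerve with $\Spec D^\bullet$ goes as follows.

Lift local equations $f_j$ of $X$ to $W(k)[x]$. A point of $Z$ consists of $x\in Y_0(B)$ and vectors $y_j\in W(B)$ with $\phi(f_j([x]))=py_j$. Since $p=\phi V$, this says that $f_j([x])-Vy_j$ lies in $\ker\phi$. That element is the system of divided powers of $f_j(x)$. An element $u\in\G_m^\sharp$ fixes $x$ and sends $y_j$ to $uy_j$.

Drop the index $j$, and put $b=f([x])-Vy=(b_0,b_1,\dots)$. The relation $b_0^p+pb_1=0$ on $\ker\phi$ gives $b_1=-(p-1)!\,\gamma_p(b_0)$, which is $\gamma_p(f)$ in $B$. The second Witt component of $f([x])$ is $\theta(f)$. Hence the first component of $y$ is $y_0=\theta(f)-\gamma_p(f)$.

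The element $1-[\epsilon]$ sends $y$ to $y-[\epsilon y_0]$, and so sends $b$ to $b+V[\epsilon y_0]$. The function $\gamma_n$ on $\ker\phi$ is a polynomial in the $b_i$, homogeneous of degree $n$ when $b_i$ has degree $p^i$. At $V[\epsilon y_0]=(0,\epsilon y_0,0,\dots)$ it therefore vanishes for $n\ne0,p$, while $\gamma_p=\epsilon y_0$. Thus $\exp(sf)$ is multiplied by $1+\epsilon y_0s^p$. In other words, $1-[\epsilon]$ acts on $D^\bullet$ as $1+\epsilon\Psi$. The sign is correct by Lemma~\ref{l:identities}(1).
\end{proof}

\begin{remark}
In Example~\ref{ex:katz}, let $k$ be smooth over a perfect field. Extend $\xi$ to $k[x]$ by $\xi(x_i)=0$, and then to a divided power derivation $\xi_D$ of $D^\bullet$. This induces the Gauss--Manin connection along $\xi$ \cite[V.3.6]{Berthelot}. Jacobson's formula gives $\xi_D^p\exp(sf)=(s\,\xi^p(f)+s^p\xi(f)^p)\exp(sf)$. Hence $\Psi=\xi_D^p-(\xi^p)_D$ is the $p$-curvature.
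\end{remark}

\section{Arithmetic Gauss--Manin operator}

\subsection{The Frobenius pullback}

\begin{theorem}\label{t:pullback}
The map $\pi$ induces an isomorphism $F^*\dR\simeq F_{X_0}^*\cH$ that depends only on $X_0/k$. Under this isomorphism,
\[F^*\Psi=\nabla=(\kappa\,\cup)-c\deg .\]
\end{theorem}

\begin{proof}
The map $\pi$ sends $F^*\Fil_iD^\bullet$ to weights at most $i$. By \eqref{e:gr}, on graded pieces it is the map
\[F^*Q^\bullet\otimes\Gamma^i(F_{X_0}^*M^\bullet)\to\Gamma^i(F_{X_0}^*M^\bullet)\]
given by the augmentation of $F^*Q^\bullet$. This is left inverse to the map given by the unit, which is a quasi-isomorphism by Lemma~\ref{l:zigzag}. So $\pi$ is a quasi-isomorphism, and \eqref{e:zigzag} gives the isomorphism in the statement.

Put $\widetilde K=F_{X_0}^*K$, with differential $d_K$. The operators $\lambda\,\cup$ and $\wt$ act on $\widetilde K$. They commute with $d_K$ and with the projection to $\Gamma(F_{X_0}^*M^\bullet)$. By Lemma~\ref{l:identities}(1), $F^*\Psi$ is therefore represented by $\lambda\cup{}-c\wt$ on $\widetilde K$.

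Now take the Koszul complexes of the first map in \eqref{e:conormal}, for all the frames $Y^{n+1}$, and totalize. The result is $\widetilde K\oplus\tau\wedge\widetilde K$, with differential
\[a\mapsto d_Ka+\tau\wedge(\lambda\cup a),\qquad \tau\wedge a\mapsto-\tau\wedge d_Ka .\]
Project to $n=0$ and to $\Gamma^0$, and apply the second map in \eqref{e:conormal}. This is a chain map to $\Omega^{\bullet,\tot}_X$ with the zero differential. It is a map of extensions, and on the subcomplex and the quotient it is the quasi-isomorphism $\widetilde K\to F_{X_0}^*\cH$. Hence $\lambda\,\cup$ represents $\kappa\,\cup$.

Next add the term $-c\,\tau\wedge\wt$ to the differential. It still squares to zero, because $\wt$ commutes with $d_K$. The same projection is now a chain map to the total de Rham complex, and a map of extensions to \eqref{e:KO}. Hence $\lambda\cup{}-c\wt$ represents $\nabla$. Since $\wt$ represents $\deg$, both equalities follow.
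\end{proof}

In the setting of \cite{DKRZB}, the component $H^0(F_{X_0}^*\Omega^1_{X_0})\to H^1(\cO_{X_0})$ of $\nabla$ is their Gauss--Manin homomorphism. By Proposition~\ref{p:sen}, it is thus a matrix entry of $F^*\Theta$.

\subsection{The nilpotent part}

Define
\[\chi=\kappa\circ\alpha\in\operatorname{Hom}(\Omega^p_{X_0}[-p],\cO_{X_0})=H^p(X_0,\Lambda^pT_{X_0}).\]
Let $\chi\,\cup$ be the endomorphism of $\cH$ given by comultiplication followed by $\chi\otimes1$. It lowers the degree of forms by $p$.

\begin{theorem}\label{t:power}
In the derived category of $X_0'$,
\[N=\Psi^p-c^{p-1}\Psi=(1\otimes\kappa')\circ\iota .\]
The operator $N$ lowers the conjugate filtration by $p$. For every $i$, the induced map $\Omega^i_{X_0'}[-i]\to\Omega^{i-p}_{X_0'}[p-i]$ is $\chi'\,\cup$. More precisely, $\rho N=(1\otimes(\chi'\,\cup))\rho$.
\end{theorem}

\begin{proof}
By the weight one part of the previous proof, $\lambda\colon F_{X_0}^*M^\bullet\to\cO_{X_0}$ represents $\kappa$. So $\lambda_p$ represents $\chi$. Since \eqref{e:zigzag} respects comultiplication, $\lambda_p\,\cup$ represents $\chi\,\cup$. The two formulas are now those of Lemma~\ref{l:identities}(3). The second gives $\rho_jN=(1\otimes(\lambda_p'\,\cup))\rho_{j+p}$. By the definition of $\Fil$ and by \eqref{e:gr}, this proves the assertions about the filtration.
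\end{proof}

\begin{remark}
The complexes and comparison maps in these two proofs are functorial in the smooth $R$-algebra, and the identities between them hold exactly. They therefore pass to left Kan extensions from polynomial algebras. So both theorems hold for every flat $R$-scheme, with the derived de Rham complex, the derived exterior powers of the cotangent complex, and derived pullbacks.
\end{remark}

\subsection{Decompositions and extension classes}

In this subsection $c=1$. By Lemma~\ref{l:identities}(1), $D^\bullet$ is the direct sum over $a\in\Z/p$ of the generalized eigenspaces $D^\bullet_{(a)}$ of $\Psi$ for the eigenvalues $-a$. By Lemma~\ref{l:identities}(2),
\begin{equation}\label{e:weights}
\rho_j\bigl(D^\bullet_{(a)}\bigr)\subset D^\bullet_{(a-j)}\otimes\Gamma^jM'^\bullet .
\end{equation}

\begin{theorem}\label{t:split}
Suppose that the unit $\cO_{X_0'}\to\dR$ has a left inverse in the derived category, as it does whenever $\dR$ is the direct sum of its shifted cohomology sheaves. Then there is an isomorphism $\dR\simeq\cH'$ under which
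\[N=\chi'\,\cup,\qquad \Psi=-\deg-\sum_{m\ge0}(\chi'\,\cup)^{p^m}.\]
In particular, $\Psi^p=\Psi$ if and only if $\chi'=0$.
\end{theorem}

\begin{proof}
Let $r$ be a left inverse. Since $\Psi(1)=0$, we may precompose $r$ with the projection to $D^\bullet_{(0)}$ and so assume that it kills the other summands. Put $\Phi=(r\otimes1)\rho\colon\dR\to\cH'$. On $\Fil_i$, the map $\rho_i$ takes values in $\Fil_0\otimes\Gamma^iM'^\bullet$ and induces \eqref{e:gr}. So $\Phi$ induces an isomorphism on each cohomology sheaf. Theorem~\ref{t:power} gives $\Phi N=(\chi'\,\cup)\Phi$.

Write $\Psi=\Psi_s+\Psi_n$, where $\Psi_s$ acts on $D^\bullet_{(a)}$ by $-a$. By \eqref{e:weights}, the $j$th component of $\Phi$ kills $D^\bullet_{(a)}$ unless $a\equiv j$. Hence $\Phi\Psi_s=-\deg\circ\Phi$. Finally, $\Psi_n$ is nilpotent on $\Fil_dD^\bullet\simeq\dR$, and $N=\Psi_n^p-\Psi_n$. Summing the $p^m$th powers of this equation gives $\Psi_n=-\sum_mN^{p^m}$.
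\end{proof}

In general $\dR$ does not decompose. For $i\ge p$, let $G_i$ be the generalized eigenspace of $\Fil_iD^\bullet/\Fil_{i-p-1}D^\bullet$ for the eigenvalue $-i$. It is an extension of $\gr_i$ by $\gr_{i-p}$, with class
\[\beta_i\colon\Omega^i_{X_0'}[-i]\to\Omega^{i-p}_{X_0'}[p-i+1].\]
These classes give the differentials $d_{p+1}$ of the conjugate spectral sequence, which are the first that can be nonzero.

\begin{corollary}\label{c:ext}
The class $\beta_i$ is comultiplication followed by $\beta_p\otimes1$. If $R=W_2(k)$ with $k$ a perfect field, then up to sign every $\beta_i$ is cup product with the image of $\chi'$ under the Bockstein map $H^p(\Lambda^pT_{X_0'})\to H^{p+1}(\Lambda^pT_{X_0'})$ of the lift.
\end{corollary}

\begin{proof}
By \eqref{e:weights}, $\rho_{i-p}$ induces a map of extensions $G_i\to G_p\otimes\Gamma^{i-p}M'^\bullet$. It is the isomorphism \eqref{e:gr} on the subobjects. By \eqref{e:local}, it is comultiplication on the quotients. This proves the first assertion. Petrov \cite[Theorems~1.2 and~1.3]{Petrov} proved that $\beta_p$ is the Bockstein of the class $\Omega^p_{X_0'}[-p]\to\cO_{X_0'}$ through which $\Theta$ acts on $G_p$. On $G_p$ we have $\Theta^2=0$, so $\Theta=-N$, and that class is $-\chi'$ by Theorem~\ref{t:power}.
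\end{proof}

\section{Hypersurfaces}

\subsection{The Jacobian ring}

Let $k$ be a perfect field and $R=W_2(k)$. Let $X\subset\PP^{d+1}_R$ be a smooth hypersurface $f=0$ of degree $e$, where $d\ge1$, $e\ge d+2$ and $p\nmid e$. We use the frame $\PP=\PP^{d+1}$. Put $S=k[x_0,\dots,x_{d+1}]$. Extending $\theta$ by $\theta(x_i)=0$, we get the $p$-derivative $\theta(f)\in S_{pe}$.

Let $\mathfrak j\subset S$ be the ideal of the partial derivatives of $f$. It contains $f$ by Euler's identity. So $S/\mathfrak j$ is an Artinian complete intersection, and it is Gorenstein with socle in degree $\sigma=(d+2)(e-2)$. Put
\[\cR_q=(S/\mathfrak j)_{(q+1)e-d-2},\qquad \cR=\bigoplus_{q=0}^d\cR_q ,\]
and note that $\cR_q=0$ for $q>d$.

Here $M=\cO_{X_0}(-e)$, and $\lambda_p\colon\cO_{X_0}(-pe)\to\cO_{X_0}$ is multiplication by $\theta(f)$. The weight $i$ part of $K^0$ is the complex
\[K^0_i=\bigl[\cO_{X_0}(-ie)\to E(-(i-1)e)\to\dots\to\Lambda^iE\bigr]\simeq\Omega^i_{X_0}[-i].\]
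Dropping the last term gives a map $\eta\colon K^0_i\to K^0_{i-1}(-e)$, which commutes with multiplication by polynomials. The operator $\lambda_p\,\cup$ acts compatibly on $\Gamma(M^\bullet)$, $K$ and $K^0$, and on $K^0$ it is $\theta(f)\eta^p$. Therefore
\begin{equation}\label{e:chi}
\chi\cup{}=\theta(f)\,\eta^p .
\end{equation}
Using $\Omega^d_{X_0}=\cO_{X_0}(e-d-2)$, define
\[\mu_q\colon S_{(q+1)e-d-2}\to H^0(\Omega^d_{X_0}(qe))\xrightarrow{\ \eta^q\ }H^q(\Omega^{d-q}_{X_0}).\]
Over $\mathbb C$ the next lemma goes back to Griffiths; see \cite{CG}. We include a proof that is valid when $p\le d$.

\begin{lemma}\label{l:jac}
For $0\le q\le d$, the map $\mu_q$ induces an injection $\cR_q\to H^q(\Omega^{d-q}_{X_0})$.
\end{lemma}

\begin{proof}
In every twist, the map $\eta$ on $H^0(\Omega^d_{X_0})$ kills the image of $H^0(\Lambda^dE)$. Up to a twist, $\Lambda^dE\to\Omega^d_{X_0}$ is the map $T_{\PP}|_{X_0}\to\cO_{X_0}(e)$ that applies a vector field to $f$. So $\eta$ kills $\mathfrak j$, and $\mu_q$ factors through $\cR_q$ for $q\ge1$. The same holds for $q=0$, because $\mathfrak j$ is zero in degree $e-d-2$.

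Put $t=(d+1)e-d-2$ and consider
\[\ell\colon S_\sigma\twoheadrightarrow H^0(\Omega^d_{X_0}(t))\xrightarrow{\ \eta^d\ }H^d(\cO_{X_0}(e-d-2))\cong k .\]
We claim that $\ell$ is onto. The map $\eta^d$ is the projection of $K^0_d(t)$ to its first term. Its kernel has the term $\Lambda^bE(s_b)$ in degree $b$ for $1\le b\le d$, where $s_b=(b+1)e-d-2$. So it suffices to show that $H^{d+1-b}(\Lambda^bE(s_b))=0$. This follows from
\[H^{d+1-b}(\PP_0,\Omega^b(s_b))=0,\qquad H^{d+2-b}(\PP_0,\Omega^b(s_b-e))=0 .\]
Both hold by Bott vanishing when the twist is positive. The only other case is $b=1$ and $e=d+2$, where the second group is $H^{d+1}(\PP_0,\Omega^1)=0$.

Thus $\ell$ is a nonzero linear form on the socle of $S/\mathfrak j$. If $\mu_q(g)=0$, then $\ell(gh)=\eta^{d-q}(h\,\mu_q(g))=0$ for all $h$ of complementary degree. Since $S/\mathfrak j$ is Gorenstein, $g\in\mathfrak j$.
\end{proof}

\begin{theorem}\label{t:hyp}
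Theorem~\ref{t:split} applies to $X$. It embeds $\cR'$ in $H^d_{\dR}(X_0)$ as a $\Theta$-stable subspace. There $\Theta^p-\Theta$ is multiplication by $\theta(f)'$, and the restriction of $\Theta$ to $\cR_q'$ is
\[(q-d)-\sum_{m\ge0}\bigl(\theta(f)'\bigr)^{p^m}.\]
\end{theorem}

\begin{proof}
If $g$ is a local equation of $X_0$ and $a$ is a unit, then $\gamma_{pn}(ag)=a^{pn}\gamma_{pn}(g)$. So the decomposition $D^0=\bigoplus_nQ^0\gamma_{pn}(g)$ is global, and it gives a projection $D^0\to Q^0$. The sheaf $Q^0$ is the restriction of $F_*\cO_{\PP_0}$ to $X_0'$, so a Frobenius splitting of $\PP_0$ gives a left inverse to $\cO_{X_0'}\to Q^0$. The composite $D^\bullet\to D^0\to Q^0\to\cO_{X_0'}$ is then a left inverse to the unit of $\dR$.

By \eqref{e:chi}, we have $\chi\cup\mu_q(g)=\mu_{q+p}(\theta(f)g)$ if $q+p\le d$, and $\chi\cup\mu_q(g)=0$ otherwise. Now apply Proposition~\ref{p:sen}, Theorem~\ref{t:split} and Lemma~\ref{l:jac}.
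\end{proof}

\subsection{Jordan blocks}

\begin{theorem}\label{t:optimal}
Let $p$ be a prime, let $0\le n\le2d$, and put
\[P_{d,n}(T)=\prod_{i=\max(0,n-d)}^{\min(n,d)}(T+i)\in\F_p[T].\]
For every smooth scheme of relative dimension $d$ over $W_2(k)$, with $k$ a perfect field, $P_{d,n}(\Theta)$ vanishes on the $n$th de Rham cohomology of the reduction. There is a smooth projective scheme $X$ over $\Z_p$, with geometrically connected fibers of dimension $d$, for which $P_{d,n}$ is the minimal polynomial of $\Theta$ on $H^n_{\dR}(X_0)$.
\end{theorem}

\begin{proof}
The $i$th graded piece of the conjugate filtration on $H^n_{\dR}$ is a subquotient of $H^{n-i}(\Omega^i_{X_0'})$, and $\Theta$ acts on it by $-i$. This proves the first assertion.

For the second, suppose first that $n=d\ge1$. We choose an integer $e\ge d+2$ prime to $p$, and a monomial $g$ of degree $e$ such that $g^d$ divides $w=(x_0\cdots x_{d+1})^{e-2}$. If $p\nmid d+2$, take
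\[e=d+2,\qquad g=x_0\cdots x_{d+1}.\]
If $p\mid d+2$, take
\[e=(d+1)^2,\qquad g=x_0(x_0\cdots x_{d+1})^d,\]
which works because $d(d+1)\le(d+1)^2-2$. Let $X$ be the hypersurface defined by
\[f=x_0^e+\dots+x_{d+1}^e+pg .\]
Its reduction is a smooth Fermat hypersurface, and $\mathfrak j=(x_0^{e-1},\dots,x_{d+1}^{e-1})$. By \eqref{e:rules}, $\theta(f)=\theta(\sum x_i^e)+g^p$. The first term is a polynomial in the $x_i^e$ without constant term, so it lies in $\mathfrak j$. By Theorem~\ref{t:hyp}, $N=\Theta^p-\Theta$ is therefore multiplication by $g^p$ on $\cR$.

Fix $a$ with $0\le a\le\min(p-1,d)$. Put $m=\lfloor(d-a)/p\rfloor$ and $q=d-a-pm$. Then $-a$ is a root of $P_{d,d}$ of multiplicity $m+1$. The monomial $g^{pm}$ divides $w$, and $e\ge d+2$ gives
\[0\le(q+1)e-d-2\le(d+1)e-d-2-pme\le\sigma-pme .\]
So $w/g^{pm}$ is divisible by a monomial $h$ of degree $(q+1)e-d-2$. Then $h\in\cR_q$ lies in the generalized eigenspace of $\Theta$ for $-a$. Moreover $N^mh=g^{pm}h$ divides $w$, so it is nonzero in $S/\mathfrak j$. Since $T+a$ divides $T^p-T$, we get $(\Theta+a)^mh\ne0$. Hence $(T+a)^{m+1}$ divides the minimal polynomial. Letting $a$ vary settles the case $n=d$.

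In general, put $d_1=\min(n,2d-n)$ and $j=\max(0,n-d)$, so that $n=d_1+2j$. Let $Z$ be the hypersurface just constructed in dimension $d_1$, or a point if $d_1=0$, and take $X=Z\times\PP^{d-d_1}$. The operator $\Theta$ is a functorial derivation, and it acts by $-j$ on $H^{2j}_{\dR}(\PP_0^{d-d_1})$. So on the K\"unneth summand $H^{d_1}_{\dR}(Z_0)\otimes H^{2j}_{\dR}(\PP_0^{d-d_1})$ its minimal polynomial is $P_{d_1,d_1}(T+j)=P_{d,n}(T)$.
\end{proof}

\end{document}
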